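# A short construction of the quantum "az+b" groups with complex deformation parameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sołtan constructed locally compact quantum "az+b" groups whose generators have spectra on logarithmic spirals. We give a short, complete proof of his theorem. Its two hard steps are the exponential equation and the Fourier symmetry of the quantum exponential function. We derive both by iterating the contraction $\gamma\mapsto q^2\gamma$. We need no product formula, no evaluation of a Fourier transform, and no core for a sum of three unbounded operators.

## 1. Introduction

### The theorem

Fix $\rho\in\mathbb C$ with $\operatorname{Re}\rho<0$ and $\operatorname{Im}\rho=N/2\pi$, where $N\neq0$ is an even integer. Put $q^z=e^{z/\rho}$, so that $|q|<1$, and let
$$\Gamma=\{q^z:\operatorname{Re}z\in\mathbb Z\},\qquad \overline\Gamma=\Gamma\cup\{0\}.$$
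The period $2\pi i\rho$ has real part $-N$. Hence $q^z\in\Gamma$ if and only if $\operatorname{Re}z\in\mathbb Z$. The group $\Gamma$ consists of $|N|$ spirals $t\mapsto q^{n+it}$, and it contains $-1=q^{\pi i\rho}$. The functions
$$\chi(q^z,q^w)=e^{i\operatorname{Im}(zw/\rho)},\qquad \alpha(q^z)=e^{i\operatorname{Im}(z^2/2\rho)}$$
are well defined on $\Gamma\times\Gamma$ and $\Gamma$. They satisfy $\alpha(\gamma\delta)=\alpha(\gamma)\alpha(\delta)\chi(\gamma,\delta)$ and $\alpha(\gamma^{-1})=\alpha(\gamma)$.

Write $\chi_\gamma=\chi(\gamma,\cdot)$. Then $\chi_{q^{n+it}}(\delta)=(\delta/|\delta|)^n|\delta|^{it}$, and $\chi$ identifies $\Gamma$ with its dual. We use the self-dual Haar measure $d\gamma$.

The *quantum exponential function* is
$$F(\gamma)=\overline{E(\gamma)}/E(\gamma),\qquad E(z)=\prod_{k\ge0}(1+q^{2k}z).$$
It extends to a continuous function $\overline\Gamma\to\mathbb T$ with $F(0)=1$ (Lemma 3).

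A *Weyl pair* $(A,B)$ consists of injective normal operators on a nonzero separable Hilbert space, with spectra in $\overline\Gamma$, such that for all $\gamma\in\Gamma$
$$\chi_\gamma(A)B\chi_\gamma(A)^*=\gamma B,\qquad\text{or equivalently}\qquad \chi_\gamma(B)^*A\chi_\gamma(B)=\gamma A.\tag{1}$$

For unbounded operators, $AB$ and $A\dotplus B$ denote the closures of $A\circ B$ and $A+B$. The transpose acts on the conjugate Hilbert space by $A^\top\bar x=\overline{A^*x}$. Brackets $[\ \cdot\ ]$ denote closed linear span, $\omega$ in a slice ranges over normal functionals unless stated otherwise, and $\sigma$ is the flip.

**Theorem** (Sołtan [S]). *Let $(a,b)$ be a Weyl pair on $H$. Put $\hat a=b^{-1}$, $\hat b=b^{-1}a$ and*
$$W=F(\hat b\otimes b)\,\chi(\hat a\otimes1,1\otimes a).$$

1. *$W$ is a modular multiplicative unitary, with $Q=|a|$, $\hat Q=|b|$ and*
$$\widetilde W=F(-\hat b^\top\otimes qa^{-1}b)^*\,\chi(\hat a^\top\otimes1,1\otimes a).$$
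2. *The algebra $\mathfrak A=[(\omega\otimes\mathrm{id})W]$ equals $[f(b)g(a):f\in C_0(\overline\Gamma),\,g\in C_0(\Gamma)]\cong C_0(\overline\Gamma)\rtimes\Gamma$. It is generated by the affiliated elements $a,a^{-1},b$. Its representations correspond to pairs as in (1) in which $B$ may have a kernel.*
3. *The comultiplication, scaling group and unitary antipode are given by*
$$\Delta(a)=a\otimes a,\qquad \Delta(b)=a\otimes b\dotplus b\otimes1,$$
$$\tau_t(a)=a,\qquad\tau_t(b)=q^{2it}b,\qquad R(a)=a^{-1},\qquad R(b)=-qa^{-1}b.$$
*Thus the antipode $R\tau_{i/2}$ reads $a\mapsto a^{-1}$, $b\mapsto-a^{-1}b$.*
4. *There is an isomorphism $\Psi$ of $\mathfrak A$ onto the reduced dual $\hat{\mathfrak A}$ with $\Psi(a)=\hat a$, $\Psi(b)=\hat b$ and $\hat\Delta\Psi=\sigma(\Psi\otimes\Psi)\Delta$.*
5. *$(\mathfrak A,\Delta)$ is a reduced C\*-algebraic quantum group in the sense of [KV]. Taking $(a,b)$ irreducible, its right and left Haar weights are $h(c)=\operatorname{Tr}(|b|c|b|)$ and $h\circ R$. For $c=g(a)f(b)$,*
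$$h(c^*c)=\int|g(\gamma)|^2d\gamma\int|f(\gamma)|^2|\gamma|^2d\gamma.$$

### Previous work

Woronowicz [W4] constructed these groups for real $q$ and for roots of unity, using the operator methods of [W1, W3]. Sołtan [S] adapted the construction to the present parameters. I know of no other proof of his theorem; the survey [PS] follows the same route. The Haar weights go back to Van Daele [VD] and Woronowicz [W5].

For related quantum dilogarithms, the pentagon identity has also been proved by summing residues with $q$-series identities [FKV], and through a Schwartz space adapted to a cluster algebra [G]. Versions on $\mathbb R\times\mathbb Z_N$ appear in [AK, CGS]. The operator and integral methods are reviewed in [DSSV, Appendix B].

### What is new

The statement is Sołtan's. The contribution is the proof, in particular Propositions 4–6.

| Step | In [S] | Here |
|---|---|---|
| Growth of $F$ | Product formula, by Weierstrass factorization | One recursion |
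| Normality of $A\dotplus B$ | Theory of the Zakrzewski relation, common cores, a dilation group | An unbounded functional has dense kernel |
| $F(A\dotplus B)=F(B)F(A)$ | A core for a three-term sum, by two regularizations | An identity between three phases, checked on $\operatorname{Dom}A\cap\operatorname{Dom}B$ |
| Modularity | Fourier transform of $F$, by contour estimates, a Liouville-type theorem and the product formula | Two solutions of one first-order recursion |
| Identification of $\mathfrak A$ | Generating quantum families | Direct slicing and Stone–Weierstrass |

Three ideas come from [W4, S]: scaling the operators to zero at the end of Proposition 5, characterizing $F$ by a difference equation, and the formal computations of Section 6. The invariance argument for $h$ is that of [W5].

### General theory used

Besides textbook analysis, including the Stone–von Neumann–Mackey theorem, we use basic facts on affiliated elements [W2] and the following general result.

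A unitary $W$ on $H\otimes H$ is *multiplicative* if $W_{23}W_{12}=W_{12}W_{13}W_{23}$. It is *modular* if there are positive injective self-adjoint operators $Q,\hat Q$ and a unitary $\widetilde W$ on $\overline H\otimes H$ such that $W$ commutes with $\hat Q\otimes Q$ and
$$(x\otimes v|W|z\otimes y)=(\bar z\otimes Qv|\widetilde W|\bar x\otimes Q^{-1}y)\tag{2}$$
for $x,z\in H$, $v\in\operatorname{Dom}Q$ and $y\in\operatorname{Dom}Q^{-1}$.

**Theorem SW** [SW, Proposition 2.2 and Theorem 2.3]. *For any modular multiplicative unitary:*

- *$\mathfrak A$ and $\hat{\mathfrak A}=[(\mathrm{id}\otimes\omega)W^*]$ are nondegenerate C\*-algebras, and $W\in M(\hat{\mathfrak A}\otimes\mathfrak A)$.*
- *$\Delta(c)=W(c\otimes1)W^*$ is a coassociative morphism, and $[\Delta(\mathfrak A)(1\otimes\mathfrak A)]=[(\mathfrak A\otimes1)\Delta(\mathfrak A)]=\mathfrak A\otimes\mathfrak A$.*
- *The antipode is $R\tau_{i/2}$, where $\tau_t=\operatorname{Ad}Q^{2it}$ and $R$ is a \*-antiautomorphism with $\Delta R=\sigma(R\otimes R)\Delta$ and $(\top\otimes R)W=\widetilde W^*$.*
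- *For $x,z\in\operatorname{Dom}\hat Q$ and $v,y\in H$,*
$$(\hat Qx\otimes v|W|z\otimes y)=(\overline{\hat Qz}\otimes v|\widetilde W|\bar x\otimes y).\tag{3}$$

## 2. Weyl pairs and Gaussians

**Lemma 1.** *Let $C$ be normal with core $\mathcal D$. If an operator $S$ satisfies $C|_{\mathcal D}\subset S$ and $C^*|_{\mathcal D}\subset S^*$, then $S$ is closable and $\overline S=C$.*

*Proof.* The operators $C$ and $C^*$ have the same domain and graph norm. So $\mathcal D$ is a core for $C^*$, and $C^*\subset S^*$. Hence $\overline S\subset C\subset\overline S$. ∎

On $L^2(\Gamma)$, let $X$ be multiplication by $\gamma$. Put $\mathcal Ff(\gamma)=\int\chi_\gamma f$ and $P=\mathcal FX\mathcal F^{-1}$. Then $\chi_\delta(P)f=f(\delta\,\cdot)$, and $(P,X)$ is an irreducible Weyl pair.

By the Stone–von Neumann–Mackey theorem, every Weyl pair is a multiple of this one. In particular, its members have no eigenvalues. Closed sums and products respect direct sums, so identities between them may be checked on any one irreducible pair.

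By (1), if $(A,B)$ is a Weyl pair and $\gamma,\delta\in\Gamma$, then so are
$$(\gamma A,\delta B),\qquad(B,A^{-1}),\qquad(B^{-1},A),\qquad((A^\top)^{-1},B^\top).$$

### Test functions

Let $\mathcal G$ be the span of the functions that are supported on one spiral and there have the form
$$q^{n+it}\mapsto e^{-\lambda t^2+\mu t},\qquad\operatorname{Re}\lambda>0,\ \mu\in\mathbb C.$$
This space is invariant under $\mathcal F^{\pm1}$, under complex conjugation, and under multiplication by $\chi_\delta$, $\alpha^{\pm1}$ and $|\gamma|^s$. It is therefore invariant under these functions of $P$ as well.

The space $\mathcal G$ is dense in the Schwartz space $\mathcal S\cong\mathcal S(\mathbb R)^{|N|}$. Given $\phi\in C_c^\infty(\Gamma)$, approximate $e^{(\log|\gamma|)^2}\phi$ and multiply back by $e^{-(\log|\gamma|)^2}$. This gives $g_j\in\mathcal G$ with
$$|\gamma|^s(g_j-\phi)\to0\ \text{ in }\mathcal S\quad\text{for all }s\in\mathbb R.\tag{4}$$
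In particular, $\mathcal G$ is a core for all $|X|^s$ and $|P|^s$.

Let $\mathcal G'$ be the space of all antilinear functionals on $\mathcal G$. It contains $\mathcal S'$ and all measurable functions bounded by a power of $|\gamma|+|\gamma|^{-1}$. The operators above act on $\mathcal G'$ by $(g|S\ell)=(S^*g|\ell)$. Their algebraic relations on $\mathcal G$ persist on $\mathcal G'$.

### Imaginary shifts

For a function $f$ on $\Gamma$, let $f_w(\gamma)$ denote the meromorphic continuation of $i\mathbb R\ni w\mapsto f(q^w\gamma)$, when it exists. Thus $f_{s+it}(\gamma)=f_s(q^{it}\gamma)$. For $g\in\mathcal G$ we have $|P|^wg=g_w$, because both sides are entire in $w$ and agree on $i\mathbb R$.

Suppose $f_w$ is holomorphic for $\operatorname{Re}w$ in the closed interval between $0$ and $s$. Suppose also that the $f_r$, for real $r$ in this interval, are uniformly bounded by a power of $|\gamma|+|\gamma|^{-1}$. Cauchy's theorem then gives $(g_s|f)=(g|f_s)$ for $g\in\mathcal G$. In other words, $|P|^sf=f_s$ in $\mathcal G'$. For $s=1$ and $s=-1$, respectively, this yields
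$$Pf=f_1(q\,\cdot),\quad P^*f=f_1(q^{-1}\cdot);\qquad P^{-1}f=f_{-1}(q^{-1}\cdot),\quad P^{*-1}f=f_{-1}(q\,\cdot).\tag{5}$$
If $f,f_s\in L^2$, these formulas hold in the operator sense, since $\mathcal G$ is a core. In particular, on $\mathcal G$,
$$|P|^sX=q^sX|P|^s,\qquad|P|^sX^*=\overline{q^{-s}}X^*|P|^s,\qquad PX=q^2XP.\tag{6}$$

**Lemma 2.** *For a Weyl pair $(A,B)$,*
$$\alpha(B)^*A\alpha(B)=qBA=q^{-1}AB,\qquad\alpha(B)A\alpha(B)^*=q^{-1}B^{-1}A,$$
$$\alpha(A)^*B\alpha(A)=qA^{-1}B=q^{-1}BA^{-1}.$$

*Proof.* We have
$$\alpha_w(q^z)=\exp\Big(\frac{(z+w)^2}{4\rho}-\frac{(\bar z-w)^2}{4\bar\rho}\Big),$$
so $\alpha_1(q\gamma)=q\gamma\,\alpha(\gamma)$. By (5) and (6), the first line of the lemma holds on $\mathcal G$ for $(P,X)$. All factors and their adjoints preserve $\mathcal G$, so the adjoint identities hold there too, and Lemma 1 applies. The second line is the first identity for the pair $(B,A^{-1})$. ∎

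Consequently $(B^{-1}A,B)$, $(B^{-1},B^{-1}A)$ and $(A,A^{-1}B)$ are Weyl pairs, irreducible if $(A,B)$ is. Moreover $B(B^{-1}A)=A$.

## 3. The function F

Put $u(z)=z/\bar z$ for $z\neq0$, and note that $u=\chi_{q^2}$ on $\Gamma$. From $E(z)=(1+z)E(q^2z)$ we get
$$F(q^2\gamma)=u(1+\gamma)F(\gamma)\qquad(\gamma\neq-1).\tag{7}$$
The continuation of $F$ is $F_w(\gamma)=\overline{E(q^{-\bar w}\gamma)}/E(q^w\gamma)$. The same recursion gives
$$\begin{aligned}F_1(q\gamma)&=(1+\gamma)F(\gamma),&F_1(q^{-1}\gamma)&=(1+\bar q^{-2}\bar\gamma)F(\gamma),\\F_{-1}(q^{-1}\gamma)&=F(\gamma)/(1+q^{-2}\gamma),\quad&F_{-1}(q\gamma)&=F(\gamma)/(1+\bar\gamma).\end{aligned}\tag{8}$$

**Lemma 3.** *The function $F_w(\gamma)$ has no zeros or poles for $|\operatorname{Re}w|<1$. For $s\in[-1,1]$, the only singularity of $F_s(\gamma)$ is a simple pole at $s=-1$, $\gamma=-q$. Uniformly in such $s$,*
$$F_s(\gamma)\to1\quad(\gamma\to0),\qquad|F_s(\gamma)|\le c|\gamma|^s\quad(|\gamma|\ge1).$$

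*Proof.* On $\operatorname{Re}w=0$ the meromorphic function $F_w(\gamma)$ has modulus one, so it has no zero or pole there. For $0<|\operatorname{Re}w|<1$, the points $q^w\gamma$ and $q^{-\bar w}\gamma$ lie outside $\Gamma$, whereas all zeros of $E$ lie in $\Gamma$. The boundary lines are described by (8). The limit at $0$ is clear.

For the bound, put $r(\gamma)=|\gamma|^{-s}|F_s(\gamma)|$. For large $|\gamma|$, uniformly in $s$,
$$\frac{r(\gamma)}{r(q^2\gamma)}=|q|^{2s}\frac{|1+q^{-s}\gamma|}{|1+q^s\gamma|}=1+O(|\gamma|^{-1}).$$
Iterate until the argument reaches a fixed large annulus, where $r$ is bounded by continuity. The error terms are dominated by a geometric series, so $r$ is bounded. ∎

In particular,
$$G(\gamma):=F_{-1/2}(\gamma)=\overline{E(q^{1/2}\gamma)}/E(q^{-1/2}\gamma)$$
is smooth and nowhere zero on $\Gamma$, and belongs to $C_0(\overline\Gamma)$. In $\mathcal G'$ it equals $|P|^{-1/2}F$.

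## 4. Sums and the exponential equation

**Proposition 4.** *For a Weyl pair $(A,B)$, we have $F(A)BF(A)^*=B\dotplus BA$.*

*Proof.* We may take $(A,B)=(X,P^{-1})$. Let $\mathcal G_0$ be the kernel of the functional $g\mapsto g_{-1}(-q)$ on $\mathcal G$. For $g=\mathcal Fk$, this functional and the squared graph norm of $B$ are
$$\int\chi_{-q}(\gamma)|\gamma|^{-1}k(\gamma)\,d\gamma\qquad\text{and}\qquad\int(1+|\gamma|^{-2})|k(\gamma)|^2d\gamma.$$
If the functional were bounded for this norm, (4) and the Riesz theorem would give $\int(1+|\gamma|^2)^{-1}d\gamma<\infty$, which is false. An unbounded functional has dense kernel. So $\mathcal G_0$ is a core for $B$, and $F\mathcal G_0$ is a core for the normal operator $C=F(A)BF(A)^*$.

Let $g\in\mathcal G_0$ and $f=Fg$. The zero of $g_{-1}$ cancels the pole of $F_{-1}$. By Lemma 3, $f_w$ is therefore holomorphic, with Gaussian decay, for $-1\le\operatorname{Re}w\le0$. By (5) and (8), we have $f\in\operatorname{Dom}B$ and $Bf,B^*f\in\operatorname{Dom}A$, and
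$$Cf=F\cdot Bg=(1+q^{-2}A)Bf,\qquad C^*f=F\cdot B^*g=(1+A^*)B^*f.$$
Since $BA=q^{-2}AB$ and $(BA)^*\supset A^*\circ B^*$, Lemma 1 applies to $S=B+BA$. ∎

Applying this to the pair $(B^{-1}A,B)$ gives
$$A\dotplus B=F(B^{-1}A)\,B\,F(B^{-1}A)^*.\tag{9}$$
So $A\dotplus B$ is normal, has spectrum $\overline\Gamma$, and has no eigenvalues.

**Proposition 5.** *For a Weyl pair $(A,B)$, we have $F(A\dotplus B)=F(B)F(A)$.*

*Proof.* Put $C=A\dotplus B$ and $A'=F(B)AF(B)^*$. Formally $1+C=(1+B)(1+A')$. We prove only the corresponding identity of unitaries,
$$u(1+C)=u(1+B)\,u(1+A').\tag{10}$$
We use repeatedly that $S=u(S)S^*$ for an injective normal operator $S$. By (1) and (7),
$$u(A')=F(B)F(q^2B)^*u(A)=u(1+B)^*u(A).$$
Proposition 4 for $(B,A^{-1})$ gives $A'^{-1}=A^{-1}\dotplus A^{-1}B$. Taking adjoints,
$$(A'^*)^{-1}\supset(1+B^*)\circ(A^*)^{-1}.$$

Let $\xi\in\operatorname{Dom}A\cap\operatorname{Dom}B$ and $\eta=(1+B^*)\xi$. Apply the last inclusion to $A^*\xi$. It shows that $\eta\in\operatorname{Dom}A'$ and
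$$A'^*\eta=A^*\xi,\qquad A'\eta=u(A')A^*\xi=u(1+B)^*A\xi.$$
Since $C^*\supset A^*+B^*$, adding $\eta$ to these equations gives
$$(1+A'^*)\eta=(1+C^*)\xi,\qquad(1+A')\eta=u(1+B)^*(1+C)\xi.$$
Thus both sides of (10) send $(1+C^*)\xi$ to $(1+C)\xi$. The vectors $\xi$ form a core for $C$ by definition, hence also for $C^*$. As $1+C^*$ has dense range, the vectors $(1+C^*)\xi$ are dense. This proves (10).

Now let $U_n=F(q^{2n}C)^*F(q^{2n}B)F(q^{2n}A)$. By (7) and (10),
$$U_1=F(C)^*\,u(1+C)^*u(1+B)u(1+A')\,F(B)F(A)=U_0.$$
The same argument for the pair $(q^{2n}A,q^{2n}B)$ gives $U_{n+1}=U_n$. But $U_n\to1$ strongly, since $F(0)=1$. Hence $U_0=1$. ∎

## 5. The Fourier symmetry

Let $m(\gamma)=\overline{\alpha(\gamma)}\,\chi_{-1}(\gamma)\,|\gamma|$ and $M=m(P)$.

**Proposition 6.** *We have $M\bar F=F$ in $\mathcal G'$. Equivalently, if $p,\tilde p\in\mathcal G$ and $\mathcal F\tilde p=m\,\mathcal Fp$, then $\int Fp=\int\bar F\tilde p$.*

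*Proof.* The two forms are equivalent because $\tilde p=\overline{M^*\bar p}$. Put $\ell=M\bar F$.

*Step 1: $\ell$ satisfies the same equations as $F$.* By Lemma 3, (5) and (8), in $\mathcal G'$ we have
$$PF=(1+X)F,\qquad P^*F=(1+\bar q^{-2}X^*)F.\tag{11}$$
Complex conjugation commutes with translations. It therefore turns $|P|$ into $|P|^{-1}$ and $P$ into $P^{*-1}$. Hence
$$P^{-1}\bar F=(1+q^{-2}X)\bar F,\qquad P^{*-1}\bar F=(1+X^*)\bar F.$$
By (1), (6) and Lemma 2,
$$MXM^{-1}=-q^2P^{-1}X,\qquad MX^*M^{-1}=-\bar q^{-2}P^{*-1}X^*.$$
Applying $M$ to the equations for $\bar F$ gives
$$P^{-1}\ell=\ell-P^{-1}X\ell,\qquad P^{*-1}\ell=\ell-\bar q^{-2}P^{*-1}X^*\ell.$$
After multiplication by $P$ and $P^*$, these are the equations (11) for $\ell$.

*Step 2: a recursion on $\Gamma$.* Since $P=u(P)P^*$ and $u(P)$ is translation by $q^2$, Step 1 gives
$$(1+X)\ell=(1+X^*)u(P)\ell.$$
Put $U=\alpha(P)^*\chi_{-1}(P)$ and $\Phi=|P|^{-1/2}\ell=U\bar G$. The operator $U$ is continuous on $\mathcal S'$, commutes with translations, and fixes the constant function $1$. In particular, $\Phi$ is a tempered distribution. By (6),
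$$(1+q^{-1/2}\gamma)\,\Phi(\gamma)=(1+\overline{q^{1/2}\gamma})\,\Phi(q^2\gamma).$$
This holds when tested on $\mathcal G$, hence on $C_c^\infty(\Gamma)$ by (4).

The smooth, nowhere vanishing function $G$ satisfies the same equation, and the coefficients have no zeros on $\Gamma$. Therefore $\Phi=\Pi G$, where $\Pi$ is a distribution invariant under $\gamma\mapsto q^2\gamma$.

*Step 3: contraction.* As $n\to\infty$, the functions $G(q^{2n}\cdot)$ tend to $1$ boundedly, and locally uniformly with all derivatives. Pass to the limit, in the sense of distributions, in
$$\Pi\cdot G(q^{2n}\cdot)=\Phi(q^{2n}\cdot)=U\big(\bar G(q^{2n}\cdot)\big).$$
We get $\Pi=U1=1$. Thus $\Phi=G$, and $\ell=|P|^{1/2}G=F$. ∎

## 6. Proof of part 1

Write $Y=\chi(\hat a\otimes1,1\otimes a)$ and $\widetilde Y=\chi(\hat a^\top\otimes1,1\otimes a)$. Both $(\hat a,a)$ and $(\hat a,\hat b)$ are Weyl pairs. Diagonalizing $a$ in the second leg, we obtain from (1)
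$$Y(a\otimes1)Y^*=a\otimes a,\qquad Y(\hat b\otimes1)Y^*=\hat b\otimes a.\tag{12}$$

### Multiplicativity

By (1), $a\otimes a$ strongly commutes with $\hat b\otimes b$. Also $b\otimes1$ commutes with $Y$. For the Weyl pair $(A,B)=(a\otimes b,b\otimes1)$, Lemma 2 gives $B^{-1}A=\hat b\otimes b$. Hence (12) and (9) give
$$W(a\otimes1)W^*=a\otimes a,\qquad W(b\otimes1)W^*=a\otimes b\dotplus b\otimes1.\tag{13}$$
The pair $(\hat b\otimes A,\hat b\otimes B)$ is also a Weyl pair. Its closed sum is $\hat b\otimes(A\dotplus B)$, because both operators are normal and they agree on a core for the latter. By (13), Proposition 5 and (12),
$$\begin{aligned}W_{23}W_{12}W_{23}^*&=F\big(\hat b\otimes(A\dotplus B)\big)\,Y_{12}Y_{13}\\&=F(\hat b\otimes b\otimes1)\,F(\hat b\otimes a\otimes b)\,Y_{12}Y_{13}\\&=F(\hat b\otimes b\otimes1)\,Y_{12}\,F(\hat b\otimes1\otimes b)\,Y_{13}=W_{12}W_{13}.\end{aligned}$$

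### Modularity

By (1), $|b|^{it}\otimes|a|^{it}$ commutes with $\hat b\otimes b$ and with $Y$, hence with $W$. It remains to prove (2).

Multiplicity spaces contribute the same factor to both sides of (2), so assume $(a,b)$ irreducible. Identify the two legs separately with $L^2(\Gamma)$, so that both $(\hat a,\hat b)$ and $(a,b)$ become $(P,X)$. Since $\mathcal G$ is a core for $Q^{\pm1}$, we may take $x,z,v,y\in\mathcal G$.

Put $b'=qa^{-1}b$. The spectral theorem gives finite complex measures $\nu,\tilde\nu$ on $\Gamma$ such that, for bounded Borel $f$,
$$\int f\,d\nu=(x\otimes v|f(\hat b\otimes b)Y|z\otimes y),$$
$$\int f\,d\tilde\nu=(\bar z\otimes Qv|f(-\hat b^\top\otimes b')\widetilde Y|\bar x\otimes Q^{-1}y).$$
We must show that $\int F\,d\nu=\int\bar F\,d\tilde\nu$.

The operator $Y$ is multiplication by $\chi$, conjugated by $\mathcal F\otimes\mathcal F$. So $k=\overline{x\otimes v}\cdot Y(z\otimes y)$ is a finite sum of decaying complex Gaussians on each component of $\Gamma^2$. Hence $\nu$ has the density
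$$p(\gamma)=\int k(\gamma/\delta,\delta)\,d\delta,$$
which lies in $\mathcal G$. By Proposition 6 and uniqueness of Fourier transforms of measures, it suffices to prove
$$\int\chi_\gamma\,d\tilde\nu=m(\gamma)\int\chi_\gamma\,d\nu.\tag{14}$$

For arbitrary vectors, $(\bar z\otimes v|\widetilde Y|\bar x\otimes y)=(x\otimes v|Y|z\otimes y)$, since both sides are integrals of $\chi$ against the same product of spectral measures. Using this and then (12),
$$\begin{aligned}\int\chi_\gamma\,d\tilde\nu&=\chi_{-1}(\gamma)\,\big(x\otimes Qv\big|(1\otimes\chi_\gamma(b'))\,Y\,(\chi_\gamma(\hat b)\otimes1)\big|z\otimes Q^{-1}y\big)\\&=\chi_{-1}(\gamma)\,\big(x\otimes Qv\big|(\chi_\gamma(\hat b)\otimes\chi_\gamma(b')\chi_\gamma(a))\,Y\big|z\otimes Q^{-1}y\big).\end{aligned}$$
By Lemma 2 and (1),
$$\chi_\gamma(b')=\alpha(a)^*\chi_\gamma(b)\alpha(a)=\chi_\gamma(b)\alpha(\gamma a)^*\alpha(a)=\overline{\alpha(\gamma)}\,\chi_\gamma(b)\chi_\gamma(a)^*.$$
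Finally, $Q\chi_\gamma(b)=|\gamma|\chi_\gamma(b)Q$, and $1\otimes Q$ commutes with $Y$. Substituting gives (14). ∎

## 7. Proof of parts 2–5

### The C\*-algebra

Let $\mathcal B=\{f(b):f\in C_0(\overline\Gamma)\}$ and $\mathcal C=\{g(a):g\in C_0(\Gamma)\}$. By the spectral theorem and self-duality of $\Gamma$, covariant representations of $(C_0(\overline\Gamma),\Gamma)$ are exactly the pairs described in part 2. So $\mathfrak B=[\mathcal B\mathcal C]$ is an image of $C_0(\overline\Gamma)\rtimes\Gamma$.

The regular representation induced from multiplication on $L^2(\Gamma)$ is faithful, since $\Gamma$ is amenable, and it comes from a Weyl pair. All Weyl pairs are multiples of one pair, so each gives a faithful representation. We now show that $\mathfrak A=\mathfrak B$.

*The slices of $W$.* By (12),
$$W(1\otimes\chi_\gamma(a))=(\chi_\gamma(\hat b)^*\otimes1)\,W\,(\chi_\gamma(\hat b)\otimes1).$$
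So for $c\in\mathfrak A$, the map $\gamma\mapsto c\chi_\gamma(a)$ is norm continuous with values in $\mathfrak A$. Integrating against $L^1$ functions gives $\mathfrak A=[\mathfrak A\mathcal C]$. Taking adjoints, $\mathfrak A=[\mathcal C\mathfrak A]$.

The unitary $Y$ is a multiplier of $\mathcal K\otimes\mathcal C$, where $\mathcal K$ denotes the compact operators. Hence $W(\mathcal K\otimes\mathcal C)=F(\hat b\otimes b)(\mathcal K\otimes\mathcal C)$. Slicing gives $\mathfrak A=[L(b)\mathcal C]$, where $L$ consists of the functions
$$F^\phi(z)=\int\phi(\gamma)F(\gamma z)\,d\gamma\qquad(z\in\overline\Gamma),\qquad\phi\in L^1(\Gamma).$$

*The set $L$ generates $C_0(\overline\Gamma)$.* Each $F^\phi$ is continuous, and $\|F^\phi\|_\infty\le\|\phi\|_1$. For $\phi\in\mathcal G$,
$$F^\phi(z)=\big(|P|^{1/2}\bar\phi\,\big|\,G(z\,\cdot)\big)\to0\qquad(z\to\infty).$$
Thus $L\subset C_0(\overline\Gamma)$. The functions in $L$ have no common zero, since $|F|=1$.

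If they all agree at $z_1$ and $z_2$, then $F(\gamma z_1)=F(\gamma z_2)$ for all $\gamma$. Analytic continuation and (8) give $(1+z_1)F(z_1)=(1+z_2)F(z_2)$, so $z_1=z_2$. The Stone–Weierstrass theorem now applies.

*Conclusion.* We have shown $\mathfrak A\subset\mathfrak B$. An approximate unit of $\mathcal C$ is one for $\mathfrak B$, so
$$\mathcal CL(b)\subset[\mathcal CL(b)\mathcal C]=[\mathcal C\mathfrak A]=\mathfrak A.$$
Thus both $L(b)\mathcal C$ and $L(b)^*\mathcal C$ lie in the algebra $\mathfrak A=[\mathcal C\mathfrak A]$. It follows that left multiplication by $L(b)$ and $L(b)^*$ preserves $\mathfrak A$, and therefore so does left multiplication by $\mathcal B$. Hence $\mathfrak B=[\mathcal BL(b)\mathcal C]\subset\mathfrak A$.

Finally, $b$ generates $\mathcal B$, and $a,a^{-1}$ generate $\mathcal C$, in the sense of [W2, §3]. These elements are affiliated with $\mathfrak A$ through the nondegenerate inclusions $\mathcal B,\mathcal C\subset M(\mathfrak A)$. Suppose a representation $\pi$ sends them to elements affiliated with a nondegenerate C\*-algebra $\mathfrak D\subset B(H_\pi)$. Then $\pi$ maps $\mathcal B$ and $\mathcal C$ nondegenerately into $M(\mathfrak D)$, so it does the same with $[\mathcal B\mathcal C]$. This is what it means for $a,a^{-1},b$ to generate $\mathfrak A$.

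From now on we may assume $(a,b)$ irreducible.

### The structure maps

The formulas for $\Delta$ are (13), and those for $\tau_t=\operatorname{Ad}|a|^{2it}$ follow from (1).

The pair $((a^\top)^{-1},-b'^\top)$ is an irreducible Weyl pair. It therefore equals $(ZaZ^*,ZbZ^*)$ for a unitary $Z:H\to\overline H$. The antiautomorphism $R_0(c)=(ZcZ^*)^\top$ sends $a$ to $a^{-1}$ and $b$ to $-b'$. Thus
$$(\top\otimes R_0)W=\widetilde Y^*F(-\hat b^\top\otimes b')=\widetilde W^*=(\top\otimes R)W.$$
Slicing gives $R=R_0$ on $\mathfrak A$.

### The dual

Let $\Psi$ be conjugation by a unitary carrying $(a,b)$ to the irreducible pair $(\hat a,\hat b)$. Then $W=(\Psi\otimes\mathrm{id})V$, where
$$V=F(b\otimes b)\chi(a\otimes1,1\otimes a)$$
is invariant under the flip. Hence $\hat{\mathfrak A}=\Psi(\mathfrak A)$.

The pentagon equation gives $(\mathrm{id}\otimes\Delta)V=V_{12}V_{13}$, and by symmetry $(\Delta\otimes\mathrm{id})V=V_{13}V_{23}$. The dual comultiplication is defined by $(\hat\Delta\otimes\mathrm{id})W=W_{23}W_{13}$. Comparing the two proves part 4.

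### The Haar weights

The formula $h(c)=\operatorname{Tr}(\hat Qc\hat Q)$ defines a normal, semifinite, faithful weight on $B(H)$. For $(a,b)=(P,X)$, the operator $\mathcal F^{-1}g(a)f(b)|b|$ has kernel
$$g(\gamma)\,\overline{\chi(\gamma,\delta)}\,f(\delta)|\delta|.$$
Its Hilbert–Schmidt norm gives the formula in part 5. Taking $f$ and $g$ compactly supported shows that $h$ is densely defined on $\mathfrak A$.

The modular group $\operatorname{Ad}|b|^{2it}$ sends $g(a)f(b)$ to $g(q^{-2it}a)f(b)$, so it restricts to a pointwise norm-continuous group on $\mathfrak A$. Thus $h$ is a faithful KMS weight on $\mathfrak A$.

To prove invariance, write a positive functional on $\mathfrak A$ as $\omega=(v|\pi(\cdot)v)$. Let $(e_j)$ be an orthonormal basis of $H_\pi$. By Theorem SW, $W$ and $\widetilde W$ are multipliers of $\mathcal K(H)\otimes\mathfrak A$ and $\mathcal K(\overline H)\otimes\mathfrak A$. Let $W_\pi$ and $\widetilde W_\pi$ be their images under $\mathrm{id}\otimes\pi$. Formula (3) is an equality between slices in $\mathfrak A$, so it also holds for these unitaries.

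Let $z\in\operatorname{Dom}\hat Q$ and $\theta_z=|z)(z|$, and define $w_j\in H$ by $(x|w_j)=(x\otimes v|W_\pi|z\otimes e_j)$. With $\omega_v=(v|\cdot\,v)$,
$$(\mathrm{id}\otimes\omega_v)\big(W_\pi(\theta_z\otimes1)W_\pi^*\big)=\sum_j\theta_{w_j}.$$
By (3), for $x\in\operatorname{Dom}\hat Q$,
$$(\hat Qx|w_j)=(\overline{\hat Qz}\otimes v|\widetilde W_\pi|\bar x\otimes e_j).$$
So $w_j\in\operatorname{Dom}\hat Q$, and Parseval's identity gives
$$\sum_jh(\theta_{w_j})=\sum_j\|\hat Qw_j\|^2=\|\hat Qz\|^2\|v\|^2=\|\omega\|\,h(\theta_z).$$
Every positive $c\in\mathfrak A$ with $h(c)<\infty$ is a strongly convergent sum of such operators $\theta_z$. By normality,
$$h\big((\mathrm{id}\otimes\omega)\Delta(c)\big)=\|\omega\|\,h(c).$$

Thus $h$ is right invariant. Since $R$ reverses $\Delta$, the faithful KMS weight $h\circ R$ is left invariant. Together with coassociativity and the density conditions in Theorem SW, these are the axioms of [KV, Definition 4.1]. The theorem is proved. ∎
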